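# The two-loop amplitude in ABJM theory at all multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the planar two-loop amplitude of $\mathcal N=6$ Chern–Simons matter theory for any even number of particles. The complete amplitude was previously known through eight points, and only its BDS part beyond that. From the standard constraints on the integrand, we show that it splits into products of one-loop integrands and a term in which one loop couples to odd dual points and the other to even ones. We integrate this term, with a mass regulator, directly from its five-propagator cuts. The result is a finite sum whose coefficients are given by products of tree amplitudes. It consists of dilogarithms and, from ten points on, one-fold integrals over elliptic curves. At six points we recover the known amplitude, including its constant term.

## 1 Introduction

The one-loop amplitudes of planar $\mathcal N=4$ super-Yang–Mills theory (sYM) are known at all multiplicity as a fixed set of functions weighted by products of tree amplitudes [1]. ABJM theory [2] shares the dual superconformal symmetry of sYM [3, 4], and its infrared divergences and weight-two functions first appear at two loops. It is natural to ask for an equally general formula at that order.

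ABJM amplitudes are known for all $n$ at tree level [4] and at one loop [5]. At two loops they were computed for $n=4$ in [6], for $n=6$ by Caron-Huot and Huang [7], and for $n=8$ by He, Huang, Kuo and Li [8], who also pointed out that a physical elliptic cut appears at ten points. Huang, Kuo and Zhang [9] then isolated, for all $n$, a subset of integrals that reproduces the Bern–Dixon–Smirnov (BDS) function [10]. The finite remainder, which contains all physical elliptic cuts, was not computed there. Other recent results concern integrands [11–13] and the three-loop six-point amplitude [14].

In this paper we obtain the complete two-loop amplitude for every even $n$. The result is eq. (6.1). Our input is the set of constraints on the integrand used in [7, 8].

There are two steps. First, we show that the non-factorizable part of the integrand is bipartite. This structure was discovered in the ABJM amplituhedron [11, 12]; we derive it from cuts for all $n$. Second, we prove a formula that integrates any bipartite integrand in terms of its cuts, so that no ansatz has to be solved.

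Several ingredients have precedents. The hyperbolic geometry of Feynman parameters is standard [15]. The expansion of a double box into pairings of edges appears in [9], and the scalar elliptic double triangle was studied in [16]. Fixing a coefficient by evaluating a non-maximal cut at one point is an idea from prescriptive unitarity [17].

Section 2 states our conventions and input, and section 3 collects what we need at one loop. Section 4 derives the structure of the two-loop integrand, which we integrate in section 5. Section 6 presents the amplitude, its checks and its elliptic terms. Three determinant identities are proved in the appendix.

## 2 Preliminaries

Let $n\ge6$ be even. We use embedding vectors $y_i=(x_i,1,x_i^2)$, with $(i\cdot j)=x_{ij}^2$ and $(i\cdot i{+}1)=0$. The Levi-Civita tensor is normalized by $\epsilon(i_1,\dots,i_5)\epsilon(j_1,\dots,j_5)=\det(i_r\cdot j_s)$. The coefficients of $N/k$ and $(N/k)^2$ in the amplitude are
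$$
\mathcal A^{(1)}=\int_a I_1(a),\qquad \mathcal A^{(2)}=\frac12\int_{a,b}I_2(a,b),\qquad \int_a=\int\frac{d^3x_a}{2\pi^2},\tag{2.1}
$$
after Wick rotation. Here $I_2$ is symmetric, and $I_0=\mathcal A^{(0)}$ is the tree amplitude. We work with real momenta such that $(i\cdot j)>0$ for non-adjacent points.

A *chord* $(ij)$ consists of two labels of equal parity, and a *triple* $\Delta=(ijm)$ of three. The chords $(m{-}1,m{+}1)$ are called *short*. Two such figures are *compatible* if their sides do not cross inside the $n$-gon. We write
$$
e_{ij}(a)=\frac1{(a\cdot i)(a\cdot j)},\qquad T_\Delta(a)=\frac{e_{ij}(a)}{(a\cdot m)},\qquad |\Delta|=\sqrt{(i\cdot j)(j\cdot m)(m\cdot i)}.\tag{2.2}
$$

The conditions $(a\cdot i)=(a\cdot j)=(a\cdot m)=0$ have two real null solutions $q$, and we denote the triple of $q$ by $\Delta_q$. The Jacobian $J$ is defined by
$$
\epsilon(q,i,j,m,X)=J_{ijm}(q)\,(q\cdot X)\quad\text{for all }X.\tag{2.3}
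$$
It obeys $J^2=-2|\Delta|^2$ and has opposite signs on the two solutions.

We take generic kinematics, so that no four light cones meet and solutions of different triples are not null separated. For triples of opposite parity, the last property can be seen on the regular zigzag polygon, where the solutions sit at different times on the symmetry axis.

The two-particle cut $(a\cdot i)=(a\cdot j)=0$ is a conic $C_{ij}$. On it $a\wedge da$ is proportional to $\epsilon(a,i,j,\cdot,\cdot)$, which defines a measure $Da$ through
$$
d\log\frac{(a\cdot m)}{(a\cdot X)}=\frac{\epsilon(a,i,j,m,X)}{(a\cdot m)(a\cdot X)}\,Da,\qquad \operatorname*{Res}_{a=q}\frac{Da}{(a\cdot m)}=\frac1{J_{ijm}(q)}.\tag{2.4}
$$

To take a cut, we multiply by the inverse propagators and set them to zero, with no Jacobian. We need four types of cut:

- $\mathcal C(q)$, the triple cut of $I_1$ at $a=q$;
- $\mathcal C(q,r)$, the kissing-triangle cut $a=q$, $b=r$;
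- $\mathcal C(q;b)$, the box-triangle cut $a=q$, $(b\cdot k)=(b\cdot l)=(b\cdot q)=0$;
- $R_{ij;kl}(a,b)$, the five-propagator cut $a\in C_{ij}$, $b\in C_{kl}$, $(a\cdot b)=0$.

By unitarity, the planar cuts are products of tree amplitudes summed over states, and these are known for all $n$ [4].

Our input is the following properties of the integrands [4, 7, 8].

**(a) Dual conformal symmetry and planarity.** $I_L$ is a sum of planar terms of weight $-3$ in each loop point, with simple poles at the propagators.

**(b) Vanishing odd cuts.** The cut $(a\cdot i)=(a\cdot j)=0$ vanishes for odd $i-j$. The cut $(a\cdot i)=(a\cdot b)=(b\cdot j)=0$ vanishes for even $i-j$.

**(c) Soft limits.** When $a$ lies at a small distance $\delta$ from $y_m$, we have $I_L=S_m(a)I_{L-1}+O(\delta^{-2})$. Here
$$
S_m(a)=\frac{(-1)^m\,\epsilon(a,m{-}1,m,m{+}1,X)}{\sqrt2\,(a\cdot m{-}1)(a\cdot m)(a\cdot m{+}1)(a\cdot X)},\tag{2.5}
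$$
and $X$ is a generic reference vector.

**(d) No non-factorizable collinear singularities.** For compatible chords with $k=j+1$, $R_{ij;kl}$ vanishes when $a$ and $b$ both lie on the light ray through $y_j$ and $y_k$. Indeed this cut contains a four-point tree amplitude, which vanishes when all its momenta are collinear.

## 3 The one-loop integrand

### 3.1 The integral basis

Let $U_o$ be the span of the functions $e_{ij}(a)$ and $(a\cdot v)T_\Delta(a)$ with odd labels and arbitrary $v$. Define $U_e$ likewise with even labels.

**Lemma 1.** *Let $u(a)$ have weight $-2$, at most simple poles at $(a\cdot i)=0$, and vanishing two-particle cuts for odd $i-j$. Then*
$$
u=u_o+u_e+(a\cdot X)\sum_m c_mS_m(a),\qquad u_o\in U_o,\quad u_e\in U_e.\tag{3.1}
$$
*If $u=O(\delta^{-2})$ near $y_m$, then $c_m=0$.*

*Proof.* Given four propagators, the condition $a^2=0$ expresses $\epsilon(a,i,j,k,l)^2$ through their inverses. A numerator of degree at least two can therefore be reduced. Hence $u$ is a sum of terms $e_{ij}$ and $(a\cdot v_{ijm})T_{ijm}$, so far with arbitrary labels.

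Take $i,j$ non-adjacent and of opposite parity. The cut on $C_{ij}$ is a constant plus $\sum_m(a\cdot v_{ijm})/(a\cdot m)$. Different $m$ give disjoint sets of poles, so each term must be constant. Then $v_{ijm}$ lies in the span of $y_i,y_j,y_m$, and the term reduces to $e$'s. Once all such terms are reduced, the same cut shows that $e_{ij}$ is absent.

The only remaining terms of mixed parity are $e_{m,m+1}$ and $(a\cdot v_m)T_{m-1,m,m+1}$. The cut on the ray through $y_m$ and $y_{m+1}$ has a pole at $y_m$ unless $(m\cdot v_m)=0$. So, up to $e$'s, the numerator is a multiple of $\epsilon(a,m{-}1,m,m{+}1,X)$. This vanishes on the ray, and therefore $e_{m,m+1}$ is absent too.

Finally, only the $S_m$ term in (3.1) grows like $\delta^{-3}$ at $y_m$. ∎

Choose triangulations $\mathcal T_o$ and $\mathcal T_e$ of the odd and even polygons, with cyclically ordered triples, and set
$$
I_*(a)=\sum_mS_m(a)+\Big(\sum_{\Delta\in\mathcal T_o}-\sum_{\Delta\in\mathcal T_e}\Big)\frac{\epsilon(a,\Delta,X)\,T_\Delta(a)}{\sqrt2\,(a\cdot X)}.\tag{3.2}
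$$
Each term is proportional to a wedge product of three forms $d\log[(a\cdot i)/(a\cdot X)]$. Its $X$-dependent part is a sum over the sides of the triangle, and these cancel in (3.2). Thus $I_*$ obeys (a)–(c) with unit tree amplitude. It integrates to zero, and each of its triple cuts is odd under exchange of the two solutions.

### 3.2 Maximal cuts

We normalize the one-loop leading singularities as
$$
f_{ijm}(q)=\frac{(-1)^{i+1}\,\mathcal C(q)}{\sqrt2\,J_{ijm}(q)},\tag{3.3}
$$
and write $f(q)$ when $(ijm)$ is cyclically ordered.

By Lemma 1, the cut of $I_1$ on a chord has poles only at the points $q$ and, for a short chord, at $y_m$. On $C_{m-1,m+1}$ the function $(a\cdot m)$ has a double zero at $y_m$. By (2.4), the cut of $S_m$ times $Da$ has residue $(-1)^{m+1}\sqrt2$ there. The residue theorem then gives the known relation [5, 8]
$$
\sum_{m,q}f_{ijm}(q)=\begin{cases}\pm\mathcal A^{(0)}&j=i\pm2,\\ 0&\text{otherwise.}\end{cases}\tag{3.4}
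$$

## 4 The two-loop integrand

### 4.1 Soft constraints and unphysical cuts

All soft limits of $I_2$ are reproduced by
$$
F(a,b)=I_*(a)I_1(b)+I_1(a)I_*(b)-\mathcal A^{(0)}I_*(a)I_*(b).\tag{4.1}
$$

**Proposition 2.** *The two-loop integrand has the form*
$$
I_2=F+K_o+K_e+W(a,b)+W(b,a),\qquad W=\frac{N(a,b)}{(a\cdot b)},\quad N\in U_o\otimes U_e,\tag{4.2}
$$
*where $K_o$ ($K_e$) is a sum of products of one-loop integrands with only odd (even) propagators.*

*Proof.* Applying Lemma 1 and (c) in each variable shows that $(a\cdot b)(I_2-F)$ lies in $(U_o\oplus U_e)^{\otimes2}$. It remains to show that its odd–odd component is divisible by $(a\cdot b)$. The even–even case is identical.

Over a common denominator, this component has a numerator $p(a,b)$ of degree $n/2-2$ in each variable. No other term contributes to the three-particle cuts with $i$ and $j$ odd, so $p$ vanishes on them by (b).

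Fix a generic $b$ with $(b\cdot j)=0$. The light cone of $b$ is an irreducible quadric surface, and $p$ vanishes on its $n/2-1$ conics $(a\cdot i)=0$ with $i\ne j$. This number exceeds the degree of $p$, so $p$ vanishes on the whole cone.

Now fix a generic $a$. By the previous step, $p$ vanishes on the $n/2$ conics $(b\cdot j)=0$ in the light cone of $a$, and hence on that whole cone. Thus $p$ vanishes whenever $(a\cdot b)=0$. ∎

### 4.2 Maximal cuts

The terms $F$, $K_o$ and $K_e$ have no pole at $(a\cdot b)=0$. For compatible figures of opposite parity, the five-propagator and box-triangle cuts of $W$ are therefore the physical ones.

Suppose instead that $(kl)$ crosses a side of $\Delta_q$. By planarity, the cut of $I_2$ at $a=q$, $b\in C_{kl}$ vanishes, so the cut of $W$ is minus that of $F$. The latter is singular at $(b\cdot q)=0$ only if $(kl)=(m{-}1,m{+}1)$, $m\in\Delta_q$ and $b=y_m$. There it behaves as $\mathcal C(q)S_m(b)$. Comparing residues, the only crossing box-triangle cuts of $W$ are the *soft cuts*
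$$
\mathcal C(q;y_m)=-2f(q)\,J_{\Delta_q}(q)\,J_{m-1,m+1,q}(y_m),\qquad m\in\Delta_q,\tag{4.3}
$$
where $\Delta_q$ is cyclically ordered.

Every term of $F$ contains $I_*$. Hence $F$ drops out of any kissing cut summed over its four solutions.

### 4.3 The factorized terms

The term $F$ integrates to zero. In $K_o$ and $K_e$, each factor reduces to tensor boxes, which integrate to zero, and to triangles, with $\int_aT_\Delta=\pi/(2|\Delta|)$. The coefficient of $T_\Delta T_{\Delta'}$ is the average of the four kissing cuts $\mathcal C(q,q')$ of $F+K_o+K_e$.

For $q\ne q'$ these are the physical cuts. They vanish by planarity unless the triples are distinct and compatible. It remains to find the diagonal terms
$$
w_\Delta=\sum_{q:\,\Delta_q=\Delta}\frac{\mathcal C(q,q)}{2J_\Delta(q)^2}.
$$

Set $a=q$, with $\Delta_q=(ijm)$, and apply (3.4) in $b$, with $\mathcal C(q)$ in the role of the tree amplitude. Multiply by $(-1)^{i+1}\sigma_m/(\sqrt2J_{ijm}(q))$, where $\sigma_m=\pm1$ is the cyclic orientation of $(ijm)$, and sum over $m$ and $q$. Compatible triples lie on opposite sides of $(ij)$, so the off-diagonal terms cancel in pairs. Therefore $\sum_m\sigma_mw_{ijm}$ equals the right side of (3.4).

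Now weight this relation by $[(j-i)\bmod n]-n/2$ and sum over chords. The three sides of a cyclically ordered triple have total weight $-n/2$, and each of the $n$ short chords has weight $2-n/2$. This gives $\sum_\Delta w_\Delta=(n-4)\mathcal A^{(0)}$, and so
$$
\frac12\int_{a,b}(F+K_o+K_e)=\frac{\pi^2}{16}\sum_{\{q,q'\}}\frac{\mathcal C(q,q')}{|\Delta_q||\Delta_{q'}|}-\frac{(n-4)\pi^2}{8}\mathcal A^{(0)}.\tag{4.4}
$$
The sum runs over unordered pairs of solutions of distinct compatible triples of equal parity.

## 5 The computation of two-loop integrals

### 5.1 Regularization and Feynman parameters

We regulate (4.2) by the shift $\hat y_i=y_i+\mu^2y_\infty$, where $y_\infty=(\vec0,0,1)$ [7, 18]. The tensor boxes are shifted in their numerators as well, so (4.4) holds as $\mu\to0$.

With $z_A=\sqrt{A\cdot A/2}$, the basic integral is
$$
\int_a\frac1{(a\cdot A)^2(a\cdot B)}=\frac1{2z_A\,(A\cdot B+2z_Az_B)}.\tag{5.1}
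$$
This is the Poisson formula on the half-space $\mathbb R^4_+$, applied to the potential of a charge at depth $z_B$ below the boundary. Numerators are generated by derivatives in $A$ and $B$.

For each chord, define null vectors $y_i',y_j'$ by $\hat y_i=\cosh\varphi\,y_i'+\sinh\varphi\,y_j'$ and the same equation with $i\leftrightarrow j$. They differ from $y_i,y_j$ by $O(\mu^2)$, and we suppress the primes. For an odd chord $(ij)$ and an even chord $(kl)$, set
$$
A=e^{-s}y_i+e^sy_j,\quad B=e^{-t}y_k+e^ty_l,\quad \kappa=\sqrt{(i\cdot j)(k\cdot l)},\quad P(s,t)=A\cdot B+2\kappa.\tag{5.2}
$$
Subscripts on $P$ denote derivatives.

The regulated $e_{ij}(a)$ equals $\int_{-S}^{S}2\,ds/(a\cdot A)^2$, where $2S=\log[(i\cdot j)/\mu^2]+O(\mu^2)$. Similarly $t$ runs over $[-S',S']$. By (5.1), the double triangle with $N=e_{ij}\otimes e_{kl}$ equals $\kappa^{-1}\iint ds\,dt/P$.

### 5.2 Integration from five-propagator cuts

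The curve $P=0$ describes the five-propagator cut. On the cut, put
$$
e^{2s}=-\frac{(b\cdot i)}{(b\cdot j)},\qquad e^{2t}=-\frac{(a\cdot k)}{(a\cdot l)}.
$$
Then $A$ and $B$ are orthogonal to the null plane spanned by $a$ and $b$. The metric on the orthogonal complement of a null plane has rank one, so $(A\cdot B)^2=4\kappa^2$. We choose the sign of $e^{s+t}$ so that $P=0$.

This map is two-to-one. The two preimages are related by the reflection that fixes $y_i,y_j,y_k,y_l$, and a bar denotes the average over them. By identity (A.1), the cut defines the one-form
$$
\eta=\frac{R_{ij;kl}\,Da}{J_{kla}(b)}=\frac{2R_{ij;kl}}\kappa\frac{dt}{P_s}=-\frac{2R_{ij;kl}}\kappa\frac{ds}{P_t}.\tag{5.3}
$$
The same identity shows that the two solutions $b$ at fixed $a$ have opposite values of $P_s$.

Let $q$ run over the solutions of all triples $(ijm)$. At $a=q$, the residues of $\eta$ are the box-triangle leading singularities
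$$
\rho(q;b)=\frac{\mathcal C(q;b)}{J_{ijm}(q)\,J_{klq}(b)}.\tag{5.4}
$$
Summing over the two solutions $b$, we define
$$
h_q=\frac18\sum_b\rho(q;b)\,P_s(q,b),\qquad g_q=-\frac18\sum_b\rho(q;b),\qquad g=\sum_qg_q.\tag{5.5}
$$
For the solutions $r$ of the triples $(klm')$, define $h_r$ and $g_r$ by exchanging $(a,i,j,s)\leftrightarrow(b,k,l,t)$.

**Theorem 3.** *Let $N\in U_o\otimes U_e$, and let all cuts be those of $N/(a\cdot b)$. For each pair of chords, $\sum_rg_r=g$, and there is a constant $c$ such that on the curve*
$$
\frac{\bar R_{ij;kl}}\kappa=c+gP_{st}+\sum_q(h_q-g_qP_s)\,\partial_t\log(B\cdot q)+\sum_r(h_r-g_rP_t)\,\partial_s\log(A\cdot r).\tag{5.6}
$$
*With $\nabla_s=\partial_s-\tanh s$ and $\nabla_t=\partial_t-\tanh t$, define*
$$
\Phi_{ij;kl}=\mathrm{PV}\!\iint\frac{ds\,dt}P\Big[c+g\,\nabla_s\nabla_tP+\sum_qh_q\,\partial_t\log(B\cdot q)+\sum_rh_r\,\partial_s\log(A\cdot r)\Big],\tag{5.7}
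$$
$$
\Pi=\frac{\pi^2}{16}\sum_{\{q,r\}}\frac{\mathcal C(q,r)}{|\Delta_q||\Delta_r|}+\frac{\pi^2}{32}\sum_{q,(kl),b}\frac{\big[\operatorname{sgn}(q\cdot k)+\operatorname{sgn}(q\cdot l)\big]\,\mathcal C(q;b)}{|\Delta_q|\sqrt{(k\cdot l)(q\cdot k)(q\cdot l)}}.\tag{5.8}
$$
*The first sum in $\Pi$ runs over all kissing cuts. The second runs over all box-triangle cuts, with the triple in either loop. Then, up to terms that vanish as $\mu\to0$,*
$$
\int_{a,b}\frac{N(a,b)}{(a\cdot b)}=\sum_{(ij)\ \mathrm{odd}}\ \sum_{(kl)\ \mathrm{even}}\Phi_{ij;kl}+\Pi.\tag{5.9}
$$

Each $\Phi$ is independent of the orientation of its chords.

The theorem is linear in $N$, so we prove it on a spanning set in the next two subsections. Once $\bar R$ is known to have the form (5.6), its coefficients must be (5.5), because $\bar\eta$ has residue $2(h_q/P_s-g_q)=\rho/2$ at the image of each pole. This argument applies when the images are distinct, as they are for generic vectors, and the other cases follow by continuity.

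### 5.3 Box-triangle integrals

The double triangle has $R=1$ and $c=1/\kappa$, and was evaluated in section 5.1. Next take $N=u\otimes e_{kl}$ with $u=(a\cdot v)T_\Delta$. Integrating over $b$ gives
$$
\frac1{\sqrt{(k\cdot l)}}\int dt\int_a\frac{u(a)}{(a\cdot B)}.
$$

Expand $v$ in the three vectors of $\Delta$, the vector $B$, and their common normal. The normal component integrates to zero. The rest gives four triangles, each multiplied by the average of the corresponding triple cut:
$$
\int_a\frac{u(a)}{(a\cdot B)}=\sum_{(ij)\subset\Delta}\frac{\bar R_{ij;kl}(t)}{\sqrt{(i\cdot j)}}\int\frac{ds}P+\frac12\sum_q\frac{(q\cdot v)}{(q\cdot B)}\int_aT_\Delta.\tag{5.10}
$$
Here $\bar R$ is a rational function of $e^{2t}$ whose only poles are simple ones at $(B\cdot q)=0$. It therefore has the form (5.6) with only $c$ and $h_q$ present, and the first term of (5.10) gives $\sum\Phi$.

The poles cancel in the sum (5.10), so we may take a principal value in each term. For positive $(q\cdot k)$ and $(q\cdot l)$,
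$$
\int_{-\infty}^\infty\frac{dt}{(q\cdot B)}=\frac\pi{2\sqrt{(q\cdot k)(q\cdot l)}},
$$
while the principal value vanishes when their signs differ. Since $\mathcal C(q;b)=(q\cdot v)$, the second term of (5.10) gives $\Pi$. The case $N=e_{ij}\otimes u$ follows by symmetry.

### 5.4 Double-box integrals

For the denominator $T_\Delta(a)T_{\Delta'}(b)/(a\cdot b)$, with $\Delta=(ijm)$ and $\Delta'=(klm')$, we use the four numerators employed in [8]:
$$
(a\cdot b),\qquad\epsilon(a,\Delta,b),\qquad\epsilon(b,\Delta',a),\qquad\epsilon(a,\Delta,{}^\mu)\,\epsilon(b,\Delta',{}_\mu).
$$
On the kissing cuts they equal $(q\cdot r)$ times $1$, $J_\Delta$, $J_{\Delta'}$ and $J_\Delta J_{\Delta'}$. They therefore span all bilinear numerators modulo the cases already treated. Their box-triangle cuts sum to zero over the two solutions, and only the first numerator contributes to $\Pi$.

**The factorized numerator.** Here $R=0$, and the product of two triangles is the first term of $\Pi$.

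**Single $\epsilon$-numerators.** These integrate to zero. For $\epsilon(b,\Delta',a)$, eq. (5.3) gives $\eta=-Da/(a\cdot m)$. Its average is a multiple of $d\log[(B\cdot q^+)/(B\cdot q^-)]$, where $q^\pm$ are the solutions of $\Delta$. Hence $c=g=h=0$ and $\Phi=0$. The other case is symmetric.

**The double $\epsilon$-numerator.** First replace $y_m$ by $y_k$ and $y_{m'}$ by $y_i$. Identity (A.2) then gives
$$
\eta=\frac{P_{st}\,dt}{P_s}-dt+ds.
$$
By (2.4), $\epsilon(a,i,j,m,\cdot)Da/(a\cdot m)=a\,d\log(a\cdot m)-da$. Restoring $y_m$ therefore adds $-d\log[(a\cdot m)/(a\cdot k)]$ to $\eta$, and the average of this form is $dt-\frac12\sum_qd\log(B\cdot q)$. Restoring $y_{m'}$ in the same way gives
$$
\bar\eta=\frac{P_{st}\,dt}{P_s}-\frac12\sum_qd\log(B\cdot q)+\frac12\sum_rd\log(A\cdot r).
$$
This is (5.6) with $g=\frac12$, $g_q=g_r=\frac14$ and $c=h=0$, for each of the nine pairs of sides.

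To compute the integral, let $A(\sigma_1,\sigma_2)$ range over the unit vectors that are positive combinations of the vectors of $\Delta$. Then
$$
\epsilon(a,\Delta,\cdot)\,T_\Delta=-\int d^2\sigma\ \epsilon(\partial_A,A,\partial_1A,\partial_2A,\cdot)\,\frac1{(a\cdot A)^2},
$$
and similarly for $B(\tau_1,\tau_2)$. By (5.1), the loop integrations give $K/2$, where $K=1/(1+\xi)$ and $\xi=A\cdot B$. The derivatives are transverse to $A$ and $B$, so they act only on $\xi$.

Define
$$
M_{\alpha\beta}=\partial_{\sigma_\alpha}\partial_{\tau_\beta}\xi,\qquad Z=\varepsilon^{\alpha\gamma}\varepsilon^{\beta\delta}\,\partial_{\sigma_\alpha}\xi\;\partial_{\tau_\beta}\xi\;M_{\gamma\delta}.
$$
Identity (A.3), followed by Stokes' theorem on each triangle, evaluates the double box as
$$
\frac12\int d^2\sigma\,d^2\tau\,\big(2K'\det M+K''Z\big)=\frac12\oint_{\partial\Delta}\oint_{\partial\Delta'}\frac{dA\cdot dB}{1+A\cdot B}=\frac12\sum_{\text{sides}}\iint ds\,dt\,\frac{P_{st}}P.\tag{5.11}
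$$

On each side, $\tanh s=\partial_s\log(A\cdot y_\infty)$, and $\log(A\cdot y_\infty)$ is single valued around $\partial\Delta$. Replacing $P_{st}$ by $\nabla_s\nabla_tP$ thus adds only total derivatives along closed contours. So (5.11) equals $\sum\Phi$, which completes the proof of Theorem 3. ∎

### 5.5 Removing the regulator

We now apply the theorem to $W$. Since $P\ge2\kappa$, every integral in (5.7) is $O(\log^2\mu)$. The coefficients may therefore be evaluated at $\mu=0$.

Let $P_0$ be $P$ at $\mu=0$. On the integration domain $P-P_0$ is bounded, so $P$ exceeds a fixed multiple of $P_0$. There are three types of contribution.

**Compatible chords.** Take $i<j<k<l$ cyclically. Then $P_0$ exceeds a multiple of $e^{|s+t|}$. If no endpoints are adjacent, $P_0$ grows exponentially in every direction and $\Phi$ converges.

If $k=j+1$, the direction $s\to\infty$ at fixed $s+t$ is undamped. On the curve, this limit is the collinear point of (d), where $P_s-P_t\to0$ and $P_{st}\to-2\kappa$. Equation (5.6) becomes
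$$
c=2\kappa g+\sum_qh_q-\sum_rh_r\qquad(k=j+1).\tag{5.12}
$$
For $i=l+1$, the same relation holds with the signs of both sums reversed. On the other hand,
$$
\nabla_s\nabla_tP=\frac{(i\cdot k)-(i\cdot l)-(j\cdot k)+(j\cdot l)}{\cosh s\cosh t}+2\kappa\tanh s\tanh t.\tag{5.13}
$$
Thus (5.12) says that the bracket in (5.7) decays exponentially in the undamped direction. By dominated convergence, we may set $\mu=0$ and integrate over $\mathbb R^2$.

**Crossing chords.** By planarity, $R$ vanishes at finite $s$ and $t$. If neither chord is short, all coefficients vanish.

Otherwise let $(ij)=(m{-}1,m{+}1)$ and $k=m$, so that $P_0=e^t(A\cdot l)+2\kappa$. At $b=r$, the solution $a\ne y_m$ has $P_t=-2\kappa$, and hence $a=y_m$ has $P_t=2\kappa$. Equations (4.3) and (5.5) give
$$
g_r=\tfrac14f_{mll'}(r),\qquad h_r=-2\kappa g_r.
$$
If $(ml)$ is not short, then $h_q=g_q=g=0$, and (5.6) gives $c=0$.

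Split $\partial_s\log(A\cdot r)$ into $\tanh s$ and the exponentially decaying part $\partial_s\log[(A\cdot r)/\cosh s]$. The $\tanh s$ terms are proportional to $g$ and are treated below. The decaying part multiplies
$$
\int dt\,\frac{2\kappa}P=\log\frac{2\sqrt{(m{-}1\cdot m{+}1)}\,(m\cdot l)}{\mu\,(A\cdot l)}+o(1).
$$
A solution $r$ of the cyclically ordered triple $(m,l,l')$ enters through the chords $(ml)$ and $(ml')$ with opposite signs. The regulator cancels between them, leaving $f(r)\Psi_m(r)$ with
$$
\Psi_m(r)=\frac14\,\mathrm{PV}\!\int_{-\infty}^\infty ds\;\partial_s\log\frac{(A\cdot r)}{\cosh s}\;\log\frac{(A\cdot l)(m\cdot l')}{(A\cdot l')(m\cdot l)},\qquad A=e^{-s}y_{m-1}+e^sy_{m+1}.\tag{5.14}
$$

**Two short crossing chords.** For $l=m+2$, eq. (3.4) gives $g=\mathcal A^{(0)}/4$. Now $P_s=P_{st}=2\kappa$ on the curve, and the same reasoning gives $h_q=2\kappa g_q$ and $c=-2\kappa g$.

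The decaying parts are already counted in $\Psi_m$ and $\Psi_{m+1}$. By (5.13), the rest is
$$
-g\iint ds\,dt\,(1+\tanh s)(1-\tanh t)\,\frac{P_0}P.
$$

The difference between $P$ and $P_0$ matters only near the corner $s=S$, $t=-S'$. At that corner $A\cdot B=2\kappa$, because $\hat y_m\cdot\hat y_{m+1}=\hat y_m^2=\hat y_{m+1}^2$. At distances $\sigma,\tau$ from it we therefore have $P\to2\kappa(1+e^{-\sigma-\tau})$. With $L_i=\log[(i\cdot i{+}2)/\mu^2]$, the integral becomes
$$
-g\Big[4SS'-4\int_0^\infty\!\!\int_0^\infty\frac{d\sigma\,d\tau}{1+e^{\sigma+\tau}}\Big]=-\frac{\mathcal A^{(0)}}4\Big[L_{m-1}L_m-\frac{\pi^2}3\Big].\tag{5.15}
$$
There are $n$ such terms, and they contain all the dependence on $\mu$.

## 6 The two-loop $n$-point amplitude

### 6.1 The integrated result

Adding (4.4), (5.9), (5.14) and (5.15), we obtain
$$
\boxed{\begin{aligned}
\mathcal A_n^{(2)}={}&\mathcal A_n^{(0)}\Big[-\frac14\sum_{i=1}^nL_iL_{i+1}+\frac{(12-n)\pi^2}{24}\Big]+\sum_qf(q)\sum_{m\in\Delta_q}\Psi_m(q)\\
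&+\sum_{\substack{(ij)\ \mathrm{odd},\ (kl)\ \mathrm{even}\\ \text{compatible}}}\Phi_{ij;kl}\;+\;\Pi.
\end{aligned}}\tag{6.1}
$$

- The sum over $q$ includes both solutions of every triple, with $f$ and $\Psi$ given by (3.3) and (5.14).
- $\Phi_{ij;kl}$ is the convergent integral (5.7) over $\mathbb R^2$ at $\mu=0$. Its coefficients $h$ and $g$ are the residues (5.5) of $R_{ij;kl}$, which is a product of four tree amplitudes. Its constant $c$ is given by (5.12) if the chords have adjacent endpoints, and otherwise by evaluating (5.6) at one point.
- $\Pi$ is (5.8). Its first sum now includes all unordered pairs of distinct compatible triples, of any parity. Its second sum includes the compatible box-triangle cuts and the soft cuts (4.3).

The triangulations used to define $I_*$ have dropped out.

### 6.2 Consistency checks and analytic structure

**Six points.** The compatible pairs are $(13;46)$ and its two cyclic images. Let
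$$
u_1=\frac{(1\cdot3)(4\cdot6)}{(1\cdot4)(3\cdot6)}=\cosh^2\theta,\qquad\tau=\log\frac{(1\cdot4)}{(3\cdot6)},\qquad v=s+t,
$$
and obtain $u_2,u_3$ by shifting all labels by one and two sites. Then
$$
P=2\sqrt{(1\cdot4)(3\cdot6)}\,\big[\cosh(v-\tau/2)+\cosh\theta\big].
$$
The curve has two components, on which $P_s=P_t=\pm p$ with $p=2\sqrt{(1\cdot4)(3\cdot6)}\sinh\theta$.

Each component carries two poles, $(q^\pm,y_5)$ and $(y_2,r^\pm)$. These points are real, so $\theta$ is real. The residue theorem on each component gives $f(q^\pm)=f(r^\pm)\equiv f_\pm$, with $f_++f_-=\mathcal A^{(0)}$. The coefficients are
$$
g=\tfrac14\mathcal A^{(0)},\qquad c=2\kappa g,\qquad h_{q^\pm}=h_{r^\pm}=\mp\tfrac14pf_\pm.
$$
The positions of the poles give $\partial_s\log(A\cdot r^\pm)=\tanh(s-s_\pm)$ and $\partial_t\log(B\cdot q^\pm)=\tanh(t-t_\pm)$, where
$$
s_\pm=\tfrac12(\tau+L_6-L_2)\mp\theta,\qquad t_\pm=\tfrac12(\tau+L_3-L_5)\mp\theta.
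$$

We integrate over $s$ at fixed $v$. The $c$ and $g$ terms give
$$
g\int dv\;v\Big[2\coth v-\sum_\pm\tanh\frac{v-\tau/2\pm\theta}2\Big]=g\Big(\pi^2+2\theta^2+\frac{\tau^2}2\Big),
$$
and the $h$ terms give $\sum_\pm\mp f_\pm\,\theta\,(\tau/2-s_\pm-t_\pm)$. Hence
$$
\Phi_{13;46}=\mathcal A^{(0)}\Big[\frac{\pi^2}4-\frac{3\theta^2}2+\frac{\tau^2}8\Big]-\frac{f_+-f_-}2\,\theta\log\frac{u_2}{u_3}.
$$
In (5.14) the last logarithm is linear in $s$, and we find
$$
\Psi_2(r^\pm)=\frac{\theta^2}2-\frac{(\tau+L_6-L_2)^2}8,\qquad\Psi_5(q^\pm)=\frac{\theta^2}2-\frac{(\tau+L_3-L_5)^2}8.
$$

Only soft cuts enter $\Pi$. The product of Jacobians in (4.3) is a Gram determinant, equal to
$$
(q\cdot m{-}1)(m\cdot m{+}2)(m{+}1\cdot m{-}2)+(q\cdot m{+}1)(m\cdot m{-}2)(m{-}1\cdot m{+}2).
$$
Since $s_\pm$ and $t_\pm$ are real, the two factors $(q\cdot m{\pm}1)$ have the same sign. Each soft cut therefore contributes $-\pi^2f(q)/4$, and $\Pi=-\frac32\pi^2\mathcal A^{(0)}$.

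With $u_i=\cosh^2\theta_i$, the sum (6.1) is
$$
\begin{aligned}
\mathcal A_6^{(2)}={}&\mathcal A^{(0)}\Big\{\sum_{i=1}^6\Big[\frac{L_iL_{i+3}}4-\frac{L_iL_{i+1}}2\Big]-\sum_{i=1}^3\Big[\frac18\log^2\frac{u_i}{u_{i+1}}+\frac{\theta_i^2}2\Big]-\frac{\pi^2}2\Big\}\\
&-\frac12\Big[(f_+-f_-)\,\theta_1\log\frac{u_2}{u_3}+\text{two cyclic images}\Big].
\end{aligned}\tag{6.2}
$$

We compare this with the result of [7], as written in appendix A of [14]. Setting $\mu=2\mu_{\rm IR}$, the coefficient of the tree amplitude there is $\frac12(\mathrm{BDS}_6+R_6)$, where
$$
\begin{aligned}
\mathrm{BDS}_6&=\sum_{i=1}^6\Big[\tfrac12L_iL_{i+3}-L_iL_{i+1}\Big]-\sum_{i=1}^3\Big[\mathrm{Li}_2(1-u_i)+\tfrac12\log^2u_i\Big]+\pi^2,\\
R_6&=\sum_{i=1}^3\Big[\mathrm{Li}_2(1-u_i)+\tfrac12\log u_i\log u_{i+1}-\theta_i^2\Big]-2\pi^2.
\end{aligned}
$$
This equals the first line of (6.2), including the constant. Since $f_+-f_-$ is $\pm i$ times the shifted tree amplitude, the second line is the remaining term of [7], up to spinor sign conventions that we have not tracked.

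**Dual conformal symmetry.** Consider an infinitesimal transformation $(i\cdot j)\to(1+\varepsilon_i+\varepsilon_j)(i\cdot j)$ at fixed $\mu$. It is equivalent to keeping the points fixed and rescaling the mass at $y_m$ by $1-\varepsilon_m$. This moves the endpoints of the $s$ and $t$ integrals, which affects only (5.15):
$$
L_{m-1}L_m\to(L_{m-1}+2\varepsilon_{m+1})(L_m+2\varepsilon_m).
$$
The anomaly is therefore $-\mathcal A^{(0)}\sum_m\varepsilon_mL_{m-1}$. This is the one-loop anomaly of sYM [19], in agreement with the all-multiplicity BDS result of [9].

**Dilogarithmic terms.** In the variable $e^{2s}$, $\Psi_m$ is an integral of logarithms against $d\log$ forms, so it evaluates to dilogarithms.

The same holds for $\Phi_{ij;kl}$ when the chords have adjacent endpoints. At fixed $e^{s+t}$, all denominators are then linear in $e^{2s}$. The first integration gives logarithms of rational functions, and the second gives at most dilogarithms.

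At eight points all sixteen compatible pairs are of this type. Their cross-ratios $(i\cdot j)(k\cdot l)/[(i\cdot k)(j\cdot l)]$ are the arguments of the sixteen basic phases $\chi$ found in [8]. We have not matched the two eight-point expressions term by term.

**Elliptic terms.** Of the $\frac n2\binom{n/2}3$ compatible pairs, $\frac n2\binom{n/2-2}3$ have no adjacent endpoints. With $\beta=e^{2t}$, their curves are
$$
w^2=\beta\Big(\kappa^2\beta-\big[(i\cdot k)+\beta(i\cdot l)\big]\big[(j\cdot k)+\beta(j\cdot l)\big]\Big).\tag{6.3}
$$
The discriminant of the quadratic factor is the Gram determinant of the four points, so these curves have genus one.

One integration in (5.7) is elementary:
$$
\Lambda(t)=\int_{-\infty}^\infty\frac{ds}P=\frac1{2\sqrt D}\log\frac{\kappa+\sqrt D}{\kappa-\sqrt D},\qquad D=\kappa^2-(B\cdot i)(B\cdot j).
$$
Define $\tilde\Lambda(s)$ in the same way, with $D=\kappa^2-(A\cdot k)(A\cdot l)$. For the $g$ term we use
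$$
2P_{st}=(P-2\kappa)\,\partial_t\log\frac{(B\cdot j)}{(B\cdot i)}+P_s\,\partial_t\log\big[(B\cdot i)(B\cdot j)\big]
$$
and integrate the $\tanh s$ term by parts. This gives
$$
\begin{aligned}
\Phi_{ij;kl}={}&\mathrm{PV}\!\int\Lambda(t)\Big[c\,dt+\sum_qh_q\,d\log(B\cdot q)-\kappa g\,d\log\frac{(B\cdot j)}{(B\cdot i)}\Big]+\mathrm{PV}\!\int\tilde\Lambda(s)\sum_rh_r\,d\log(A\cdot r)\\
&+\frac g2\int\log\frac{(B\cdot j)}{(B\cdot i)}\;d\log\frac{(B\cdot i)(B\cdot j)}{\cosh^2t}+g\int\log(2\cosh s)\;d\log\frac{(A\cdot l)}{(A\cdot k)},
\end{aligned}\tag{6.4}
$$
with all integrals over the real line. The second line is dilogarithmic, and the first contains all the elliptic integrals in the amplitude.

At ten points there are five such terms, $\Phi_{13;68}$ and its images under shifts by two sites. For $\Phi_{13;68}$, the cut is a product of two four-point and two six-point tree amplitudes. The points $q$ come from the triples $(135),(137),(139)$, and the points $r$ from $(268),(468),(6\,8\,10)$.

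## 7 Conclusion and outlook

We have derived the planar two-loop ABJM amplitude at all multiplicity from properties (a)–(d) of its integrand. Apart from the $\pi^2$ terms, the answer is determined by the one-loop triple cuts and the two-loop five-propagator cuts. No new type of integral appears beyond ten points.

As in [7, 8], the mass regulator is inserted into a chosen representation of the integrand, which for us is (4.2). It survives only in (5.15), which is proportional to the tree amplitude and has the same form for every $n$. At six points our prescription agrees with that of [7] for $\mu=2\mu_{\rm IR}$. We have not proved this relation between the two prescriptions for general $n$.

Our derivation applies where all planar invariants are spacelike. Continuing (6.1) to other regions should explain the sign functions found in [7, 8]. It would also be useful to write (6.4) in terms of elliptic polylogarithms and compute its symbol along the lines of [16].

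Finally, (5.11) has the form of a four-dimensional gluon exchange between contours made of semicircles, one on each side of three-dimensional spacetime, while the double triangle is the corresponding scalar exchange. This may help in the search for a Wilson loop dual of ABJM amplitudes beyond four points.

## A Several identities

**The measure on the cut.** On the five-propagator cut,
$$
\epsilon(a,i,j,k,l)\,J_{kla}(b)=\kappa P_s\,(a\cdot k)(a\cdot l).\tag{A.1}
$$
To prove this, use $A\wedge\dot A=2y_i\wedge y_j$ and $B\wedge\dot B=2y_k\wedge y_l$, and take $X=\dot A$ in (2.3). With $x=a\cdot\dot B$ and $x'=b\cdot\dot A$, the left side is the Gram determinant of $(a,A,\dot A,B,\dot B)$ against $(b,B,\dot B,a,\dot A)$, divided by $8x'$:
$$
\frac1{8x'}\det\begin{pmatrix}0&0&x&0&0\\0&-2\kappa&P_t&0&0\\x'&P_s&P_{st}&0&-2(i\cdot j)\\0&2(k\cdot l)&0&0&P_s\\0&0&-2(k\cdot l)&x&P_{st}\end{pmatrix}=-\frac{\kappa x^2P_s}4.
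$$
Since $a\cdot B=0$, we have $x^2=-4(a\cdot k)(a\cdot l)$, which gives (A.1).

**The double $\epsilon$-numerator on the cut.** Expanding the $4\times4$ Gram determinant along its last column and using $A\cdot B=-2\kappa$ gives
$$
\frac{\epsilon(a,i,j,k,{}^\mu)\,\epsilon(b,k,l,i,{}_\mu)}{(a\cdot k)(b\cdot i)}=\kappa^2+2\kappa\,(i\cdot k)\,e^{-s-t}=\frac\kappa2\,(P_{st}-P_s-P_t).\tag{A.2}
$$

**The double $\epsilon$-numerator in parameter space.** The Gram determinant of $(A,\partial_1A,\partial_2A)$ against $(B,\partial_1B,\partial_2B)$ is $G=\xi\det M-Z$.

Acting on $K(\xi)$, the two derivatives produce two terms. In the $K'$ term, the $\epsilon$-tensors are contracted on two indices and give $2G$. In the $K''$ term, they give the Gram determinant of $(B,A,\partial_1A,\partial_2A)$ against $(A,B,\partial_1B,\partial_2B)$, which is $\xi G-\det M$. For $K=1/(1+\xi)$, the sum is
$$
2GK'+(\xi G-\det M)K''=2K'\det M+K''Z.\tag{A.3}
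$$
The right side equals $\varepsilon^{\gamma\alpha}\varepsilon^{\delta\beta}\partial_{\sigma_\gamma}\partial_{\tau_\delta}(KM_{\alpha\beta})$, which is the double exterior derivative used in (5.11).

## References

[1] Z. Bern, L. Dixon, D. Dunbar and D. Kosower, hep-ph/9403226; R. Britto, F. Cachazo and B. Feng, hep-th/0412103.

[2] O. Aharony, O. Bergman, D. Jafferis and J. Maldacena, arXiv:0806.1218; K. Hosomichi, K.-M. Lee, S. Lee, S. Lee and J. Park, arXiv:0806.4977.

[3] T. Bargheer, F. Loebbert and C. Meneghelli, arXiv:1003.6120; Y.-t. Huang and A. Lipstein, arXiv:1008.0041.

[4] D. Gang, Y.-t. Huang, E. Koh, S. Lee and A. Lipstein, arXiv:1012.5032.

[5] A. Brandhuber, G. Travaglini and C. Wen, arXiv:1205.6705 and arXiv:1207.6908.

[6] W.-M. Chen and Y.-t. Huang, arXiv:1107.2710; M. Bianchi, M. Leoni, A. Mauri, S. Penati and A. Santambrogio, arXiv:1107.3139.

[7] S. Caron-Huot and Y.-t. Huang, *The two-loop six-point amplitude in ABJM theory*, arXiv:1210.4226.

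[8] S. He, Y.-t. Huang, C.-K. Kuo and Z. Li, *The two-loop eight-point amplitude in ABJM theory*, arXiv:2211.01792.

[9] Y.-t. Huang, C.-K. Kuo and C. Zhang, *BDS ansatz in ABJM via scaffolding triangulations*, arXiv:2510.20663.

[10] Z. Bern, L. Dixon and V. Smirnov, hep-th/0505205.

[11] S. He, C.-K. Kuo, Z. Li and Y.-Q. Zhang, arXiv:2204.08297.

[12] S. He, Y.-t. Huang and C.-K. Kuo, *The ABJM Amplituhedron*, arXiv:2306.00951.

[13] T. Łukowski and J. Stalknecht, arXiv:2306.07312; L. Ferro, R. Glew, T. Łukowski and J. Stalknecht, arXiv:2510.25733; S. He and Y.-Q. Zhang, arXiv:2601.21980.

[14] H. Fang, C.-K. Kuo and K. Yan, *Simplicity of the Three-Loop Six-Point ABJM Amplitude*, arXiv:2611.15193.

[15] A. Davydychev and R. Delbourgo, hep-th/9709216; L. Mason and D. Skinner, arXiv:1004.3498.

[16] S. He and Y. Tang, *Jumpstarting (elliptic) symbol integrations for loop integrals*, arXiv:2304.01776.

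[17] J. Bourjaily, E. Herrmann and J. Trnka, *Prescriptive Unitarity*, arXiv:1704.05460.

[18] L. Alday, J. Henn, J. Plefka and T. Schuster, arXiv:0908.0684.

[19] J. Drummond, J. Henn, G. Korchemsky and E. Sokatchev, arXiv:0712.1223.
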